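# Rationalizable implementation of correspondences: a full characterization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the social choice correspondences that stochastic mechanisms implement in rationalizable strategies. With three or more agents and finitely many outcomes, our condition is necessary and sufficient under both complete and incomplete information, with no restriction on expected-utility preferences or on the correspondence. For finitely many states and a fixed number of agents, it can be checked in polynomial time. Some correspondences can be implemented only by mechanisms that have no Nash equilibrium at some state. If mechanisms must be deterministic, or if rationalizable profiles must induce deterministic outcomes, implementability is undecidable.

## 1 Introduction

Implementation theory asks which social goals can be achieved by a mechanism all of whose solutions are acceptable. For Nash equilibrium the answer is known. Maskin (1999) gives a necessary and almost sufficient condition, Moore and Repullo (1990) close the gap, and Sjöström (1991) turns their condition into an algorithm. Xiong (2022) shows that the answer is much simpler when mechanisms may use lotteries.

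Nash equilibrium assumes that agents predict each other correctly, and rationalizability drops this assumption. Bergemann, Morris and Tercieux (2011) study rationalizable implementation of social choice functions under complete information, and Xiong (2023) characterizes it fully; see also Jain, Korpela and Lombardi (2022).

For correspondences a gap remains. Kunimoto and Serrano (2019) and Jain (2021), who use different definitions, each find a necessary condition that is sufficient under auxiliary assumptions. (Xiong (2023) also cites an unpublished paper of his on correspondences, which we have not seen.) Xiong (2022) shows that rationalizable implementability implies mixed-Nash implementability, but does not determine which correspondences are rationalizably implementable.

Under incomplete information, the closest results concern functions. Kunimoto, Saran and Serrano (2024) give a necessary and almost sufficient condition. Jain and Lombardi (2022) characterize implementation by mechanisms that also have a pure Bayes-Nash equilibrium.

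This paper answers the question for both definitions. Under the definition of Jain (2021) and Xiong (2022), a correspondence lists the outcomes that rationalizable profiles induce with positive probability. We give a necessary and sufficient condition, valid on every finite type space (Theorem 1), and an algorithm that checks it (Theorem 2). We do not assume responsiveness, no worst alternative, no-veto power, conflict of interest or transfers. To our knowledge, this is the first full characterization for correspondences, even under complete information.

The idea is to track inclusions between sets of rationalizable messages. If every message that is rationalizable for one type is rationalizable for another, then the outcomes of those messages are restricted twice. This may leave the designer unable to punish some deviation, which forces another inclusion. We show that this feedback is the only obstacle. With lotteries the designer can use all permitted outcomes at once, so that only the unavoidable best replies remain.

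Our mechanism is not built around a truthful equilibrium, and no mechanism that yields a full characterization could be. We exhibit an implementable correspondence for which every implementing mechanism has no mixed Nash equilibrium at some state (Theorem 3).

Under the definition of Kunimoto and Serrano (2019), every rationalizable profile must induce an outcome that belongs to the correspondence. We prove that implementability in this sense is undecidable, and so is implementability by deterministic mechanisms (Theorem 4). In unrestricted environments, therefore, no condition that an algorithm can check closes their gap.

Several ingredients are borrowed. Shrinking the available outcomes endogenously is the method of Moore and Repullo (1990) and Sjöström (1991). Using full-support lotteries to make a best reply imply indifference follows Xiong (2022). The merging of states with equal rationalizable sets appears in Bergemann, Morris and Tercieux (2011) and Xiong (2023). Our nomination device is related to the modulo game of Kunimoto and Serrano (2019) and to the reports on other agents' types in Kunimoto, Saran and Serrano (2024). The encoding of a grid by eight orders adapts Otto (2001).

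Section 2 describes the model, and Section 3 gives the characterization. Section 4 presents the algorithm. Section 5 compares rationalizable and Nash implementation, Section 6 treats deterministic outcomes, and Section 7 concludes.

## 2 Model

### 2.1 Environment

There is a set $\mathcal I=\{1,\dots,I\}$ of $I\ge3$ agents, a finite or countably infinite set $\Theta$ of states, and a finite set $Z$ of outcomes. Let $Y=\triangle(Z)$. At state $\theta$, agent $i$ has Bernoulli utility $u_i^\theta$ on $Z$ and expected utility $U_i^\theta$ on $Y$. A social choice correspondence (SCC) is a map $F:\Theta\to2^Z\setminus\{\varnothing\}$. We write $\mathrm{SUPP}$ for the support of a lottery and $\mathrm{UNIF}(E)$ for the uniform lottery on $E$.

Agent $i$ has a partition $T_i$ of $\Theta$ into finite sets, called *types*. Each $t\in T_i$ has a belief $\pi_t\in\triangle(t)$. Types of different agents are regarded as distinct objects. Let $\tau_i(\theta)$ be the type of $i$ that contains $\theta$, and let $\tau(\theta)=(\tau_i(\theta))_{i\in\mathcal I}$. We assume neither a common prior nor full support.

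Every finite type space has this form: let a state list the payoff parameter and all agents' types. *Complete information* is the case in which all types are singletons, and we then identify types with states. This case is the model of Xiong (2022).

An *act* for $t\in T_i$ is a map $y:t\to Y$. Its value is
$$V_t(y)=\sum_{\theta\in t}\pi_t(\theta)\,U_i^\theta(y(\theta)).$$

### 2.2 Mechanisms and rationalizable implementation

A mechanism $\mathcal M=\langle M,g\rangle$ consists of countable message sets $M_i$ and a map $g:M=\times_iM_i\to Y$. A *conjecture* of $t\in T_i$ is a map $\lambda:t\to\triangle(M_{-i})$. Against $\lambda$, a message $m_i$ induces the act $\theta\mapsto g(m_i,\lambda(\theta))$. It is a best reply if it maximizes the value of this act.

Consider a family $S$ of sets $S(t)\subset M_i$, one for each $i$ and $t\in T_i$. A conjecture $\lambda$ of $t$ is *$S$-consistent* if $\lambda(\theta)$ is concentrated on $\times_{j\ne i}S(\tau_j(\theta))$ whenever $\pi_t(\theta)>0$. The family has the *best-reply property* if every message in every $S(t)$ is a best reply for $t$ to an $S$-consistent conjecture.

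The union of all such families is the largest one. From now on $S$ denotes this family, and its messages are called *rationalizable*. This is the fixed-point form of interim correlated rationalizability (Dekel, Fudenberg and Morris, 2007). Put $S^\theta=\times_iS(\tau_i(\theta))$.

**Definition 1.** $\mathcal M$ *rationalizably implements* $F$ if
$$\bigcup_{m\in S^\theta}\mathrm{SUPP}[g(m)]=F(\theta)\qquad\text{for all }\theta\in\Theta.$$

Under complete information this is the definition of Jain (2021) and Xiong (2022). It implies that every $S(t)$ is nonempty.

## 3 Rationalizable implementation: a full characterization

### 3.1 Inclusion orders

The *labels* of agent $i$ are the elements of $L_i=T_i\cup\{*\}$. The label $t$ stands for the set $S(t)$, and $*$ stands for $S(*)=M_i$. Let $L=\times_iL_i$.

**Definition 2.** An *inclusion order* $\preceq$ consists of a reflexive and transitive relation on each $L_i$ such that $k\preceq *$ for all $k\in L_i$.

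We read $k\preceq k'$ as "$S(k)\subset S(k')$," and we compare label profiles coordinatewise. The outcomes permitted at $\ell\in L$ are
$$G(\ell)=\bigcap_{\theta:\ \ell\preceq\tau(\theta)}F(\theta),$$
where an intersection over no states is $Z$. By transitivity,
$$\ell\preceq\ell'\ \Longrightarrow\ G(\ell)\subset G(\ell').\tag{1}$$

For $t\in T_i$ and $k\in L_i$, let $D(k,t)$ be the set of acts $y$ for $t$ such that $\mathrm{SUPP}[y(\theta)]\subset G(k,\tau_{-i}(\theta))$ for all $\theta\in t$. When all sets $G(\ell)$ are nonempty, define
$$\underline v_t=\max_{k\in L_i}\ \min_{y\in D(k,t)}V_t(y),\qquad \overline v_t=\max_{y\in D(t,t)}V_t(y).$$
The maximum over $k$ is attained, because there are only finitely many distinct sets $D(k,t)$.

**Definition 3.** An inclusion order is *feasible* if:

- **(F1)** $G(\tau(\theta))=F(\theta)$ for all $\theta$;
- **(F2)** $G(\ell)\ne\varnothing$ for all $\ell\in L$;
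- **(F3)** $\underline v_t\le\overline v_t$ for all types $t$.

(F1) is a monotonicity requirement: if $\tau(\theta)\preceq\tau(\theta')$, then $F(\theta)\subset F(\theta')$. (F2) says that every message profile can be assigned an outcome. (F3) says that no message guarantees a type more than the best she can get from $F$.

Given a feasible order, let $w_t=(\underline v_t+\overline v_t)/2$ and define
$$P(t,t)=\{y\in D(t,t):V_t(y)=w_t\},\qquad P(k,t)=\{y\in D(k,t):V_t(y)\le w_t\}\quad(k\ne t).$$
These are nonempty polytopes, and all of them lie in $P(*,t)$. The set $P(*,t)$ is a modified lower contour set: it is what agent $i$ may obtain when the others behave as $t$ expects. The set $P(k,t)$ is the part of it that the designer may give to messages with label $k$.

### 3.2 The characterization

Fix a feasible order. A *deception* $B$ assigns a set $B(s)\subset L_i$ to each $i$ and $s\in T_i$. Write $k\preceq B(s)$ if $k\preceq k'$ for some $k'\in B(s)$.

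**Definition 4.** A label $k\in L_i$ is *sustained by $B$ at $s\in T_i$* if there are nonnegative weights $\mu(\omega,\ell_{-i})$ and $\nu(\omega,\theta)$, for $\omega\in s$, $\ell_{-i}\in L_{-i}$ and $\theta\in\Theta$, with the following properties.

- **(S1)** $\sum_{\ell_{-i}}\mu(\omega,\ell_{-i})+\sum_\theta\nu(\omega,\theta)=\pi_s(\omega)$ for all $\omega\in s$.
- **(S2)** For all $j\ne i$, $\mu(\omega,\ell_{-i})>0$ implies $\ell_j\preceq B(\tau_j(\omega))$, and $\nu(\omega,\theta)>0$ implies $\tau_j(\theta)\preceq B(\tau_j(\omega))$.
- **(S3)** For each $\ell_{-i}$, every outcome in $G(k,\ell_{-i})$ maximizes, on $G(*,\ell_{-i})$, the function
$$\varphi_{\ell_{-i}}=\sum_{\omega\in s}\mu(\omega,\ell_{-i})\,U_i^\omega.$$
- **(S4)** For each $t\in T_i$, every act in $P(k,t)$ maximizes, on $P(*,t)$, the function
$$\psi_t(y)=\sum_{\omega\in s}\sum_{\theta\in t}\nu(\omega,\theta)\,U_i^\omega(y(\theta)).$$

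The weights describe a conjecture of $s$, with $\omega$ the true state. With weight $\mu$, the others send arbitrary messages with labels $\ell_{-i}$. With weight $\nu$, they behave as type $\tau_i(\theta)$ expects them to behave at $\theta$. By (S3) and (S4), whatever the designer gives to label $k$ is optimal against this conjecture.

**Definition 5.** A deception $B$ is *self-sustaining* if, for every type $s$, every $k\in B(s)$ is sustained by $B$ at $s$. A feasible order is *closed* if every self-sustaining $B$ satisfies $k\preceq s$ for all $s$ and all $k\in B(s)$. The SCC $F$ satisfies *inclusion monotonicity* if some inclusion order is feasible and closed.

**Theorem 1.** *An SCC is rationalizably implementable if and only if it satisfies inclusion monotonicity.*

Under complete information, acts are lotteries, and we add an agent subscript to $P$ and $B$. Conditions (S3) and (S4) treat each $\ell_{-i}$ and each $\theta$ separately, so all weight can be put on one of them. Hence $k\in L_i$ is sustained by $B$ at $\omega$ if and only if one of the following holds:

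- **(a)** For some $\ell_{-i}$ with $\ell_j\preceq B_j(\omega)$ for all $j\ne i$, we have $G(k,\ell_{-i})\subset\arg\max_{z\in G(*,\ell_{-i})}u_i^\omega(z)$.
- **(b)** For some $\theta$ with $\theta\preceq B_j(\omega)$ for all $j\ne i$, we have $U_i^\omega(y')\le U_i^\omega(y)$ for all $y\in P_i(k,\theta)$ and $y'\in P_i(*,\theta)$.

For $k=\theta$, (b) is Maskin's comparison of lower contour sets. Clause (a) plays the role of the unanimity and no-veto clauses of Moore and Repullo (1990).

Call an inclusion order *valid* for a mechanism if $k\preceq k'$ implies $S(k)\subset S(k')$. The following lemma is proved in Appendix A.2.

**Lemma 1.** *Suppose that $\mathcal M$ rationalizably implements $F$ and that $\preceq$ is valid for $\mathcal M$. Then $\preceq$ is feasible, and every self-sustaining $B$ satisfies $S(k)\subset S(s)$ for all $s$ and all $k\in B(s)$.*

**Proof of the "only if" part of Theorem 1.** Take an implementing mechanism, and let $k\preceq k'$ if and only if $S(k)\subset S(k')$. This order is valid, so it is feasible and closed by Lemma 1. ∎

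### 3.3 Sufficiency of inclusion monotonicity

Fix a feasible and closed order.

#### 3.3.1 Preliminary construction

For $k,t\in T_i$, choose $p(k,t)$ in the relative interior of $P(k,t)$. Let $Q(t)$ be a countable dense subset of the relative interior of $P(*,t)$. For nonempty $E\subset Z$, let $Q^\circ(E)$ be the set of rational lotteries whose support is exactly $E$.

A relative interior point of $P(k,t)$ need not use all permitted outcomes. The next lemma, proved in Appendix A.3, shows that it uses all outcomes permitted for some lower label.

**Lemma 2.** *Let $t\in T_i$, $k\in L_i$ and $\theta\in t$, and let $y$ be in the relative interior of $P(k,t)$. Then some $k'\preceq k$ satisfies $G(k',\tau_{-i}(\theta))\subset\mathrm{SUPP}[y(\theta)]$.*

#### 3.3.2 A canonical mechanism

Each agent either reports a state and names an agent, or announces an integer:
$$M_i=(\Theta\times\mathcal I)\cup\mathbb N.$$
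The label $\Lambda_i(m_i)$ of a message is $\tau_i(\theta)$ if $m_i=(\theta,j)$, and it is $*$ if $m_i$ is an integer. A profile $m_{-i}$ *nominates $i$ at $\theta$* if $m_j=(\theta,i)$ for all $j\ne i$. Let $N_i$ be the set of profiles $m_{-i}$ that do not nominate $i$ at any state.

A *plan* $\sigma$ for $i$ assigns an act $\sigma(t)\in Q(t)$ to each $t\in T_i$. It also assigns a lottery $\sigma(m_{-i})\in Q^\circ(G(*,\Lambda_{-i}(m_{-i})))$ to each $m_{-i}\in N_i$. Fix one plan. The plans that differ from it at finitely many arguments form a countable set. List them as $\sigma_i^1,\sigma_i^2,\dots$, with each appearing infinitely often.

The outcome $g(m)$ is defined in three cases.

**Case (1): nomination.** Suppose $m_{-i}$ nominates $i$ at $\theta$. Since $I\ge3$, the pair $(i,\theta)$ is unique. Let $t=\tau_i(\theta)$. Then $g(m)=y(\theta)$, where $y=p(\Lambda_i(m_i),t)$ if $m_i$ is not an integer, and $y=\sigma_i^n(t)$ if $m_i=n$.

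**Case (2): no nomination and no integer.** Then $g(m)=\mathrm{UNIF}(G(\Lambda(m)))$.

**Case (3): no nomination and some integer.** Let $n$ be the largest integer announced, and let $j$ be the largest-numbered agent who announces it. Then $g(m)=\sigma_j^n(m_{-j})$.

By construction,
$$\mathrm{SUPP}[g(m)]\subset G(\Lambda(m)),\quad\text{with equality in Cases (2) and (3).}\tag{2}$$

Fix a conjecture $\lambda$ of a type $s\in T_i$, and put $\rho(\omega,m_{-i})=\pi_s(\omega)\lambda(\omega)(m_{-i})$. Let $\nu(\omega,\theta)$ be the value of $\rho(\omega,\cdot)$ at the profile that nominates $i$ at $\theta$. For $m_{-i}\in N_i$, put
$$\chi_{m_{-i}}=\sum_{\omega\in s}\rho(\omega,m_{-i})\,U_i^\omega.$$
The next lemma is proved in Appendix A.4.

**Lemma 3.** *Let $m_i$ be a best reply for $s$ to $\lambda$, and let $k=\Lambda_i(m_i)$. Then (S4) holds for $\nu$. Moreover, for each $m_{-i}\in N_i$, every outcome in $\mathrm{SUPP}[g(m_i,m_{-i})]$ maximizes $\chi_{m_{-i}}$ on $G(*,\Lambda_{-i}(m_{-i}))$.*

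#### 3.3.3 Proof of the "if" part of Theorem 1

We first show that all of $F(\theta)$ occurs. Let $t\in T_i$ conjecture that, at each $\omega\in t$, the others nominate $i$ at $\omega$. Every message then induces an act in $P(*,t)$, whose value is at most $w_t$. Every message with label $t$ induces $p(t,t)$, whose value is $w_t$. The conjectured message of agent $j$ at $\omega$ has label $\tau_j(\omega)$. So the family that assigns to each type the messages with her own label has the best-reply property.

In particular, the profile in which each agent $i$ sends $(\theta,i)$ belongs to $S^\theta$. It triggers Case (2), and by (F1) it induces $\mathrm{UNIF}(F(\theta))$.

We now show that nothing else occurs. Let $B(s)$ be the set of labels of the messages in $S(s)$. We claim that $B$ is self-sustaining. Take $m_i\in S(s)$ with label $k$, and an $S$-consistent conjecture $\lambda$ to which it is a best reply. Define $\rho$, $\nu$ and $\chi$ as above.

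For each $m_{-i}\in N_i$, choose a label profile $\ell_{-i}[m_{-i}]\preceq\Lambda_{-i}(m_{-i})$ such that
$$G(k,\ell_{-i}[m_{-i}])\subset\mathrm{SUPP}[g(m_i,m_{-i})].\tag{3}$$
If $(m_i,m_{-i})$ triggers Case (2) or (3), then $\Lambda_{-i}(m_{-i})$ itself works, by (2). If it triggers Case (1), the nominee is some $j\ne i$, and we lower the label of $j$ using Lemma 2.

By (3) and Lemma 3, every outcome in $G(k,\ell_{-i}[m_{-i}])$ maximizes $\chi_{m_{-i}}$ on $G(*,\Lambda_{-i}(m_{-i}))$. By (1), it also maximizes $\chi_{m_{-i}}$ on the smaller set $G(*,\ell_{-i}[m_{-i}])$, to which it belongs. Define
$$\mu(\omega,\ell_{-i})=\sum_{m_{-i}\in N_i:\ \ell_{-i}[m_{-i}]=\ell_{-i}}\rho(\omega,m_{-i}).$$
Then $\varphi_{\ell_{-i}}$ is the sum of the corresponding functions $\chi_{m_{-i}}$, so (S3) holds. Condition (S1) holds by construction, (S2) holds because $\lambda$ is $S$-consistent, and (S4) holds by Lemma 3. This proves the claim.

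Since the order is closed, every $m\in S^\theta$ satisfies $\Lambda(m)\preceq\tau(\theta)$. By (2), $\mathrm{SUPP}[g(m)]\subset G(\Lambda(m))\subset F(\theta)$. ∎

## 4 Connection to Moore and Repullo (1990) and Sjöström (1991)

Like the condition of Moore and Repullo, inclusion monotonicity asserts that an auxiliary object exists. As Sjöström does for their condition, we show how to find it without search.

Let $\Theta$ be finite. Start with the order $\preceq^0$ in which $k\preceq^0k'$ if and only if $k=k'$ or $k'=*$. Round $n=0,1,\dots$ has three steps.

1. If $\preceq^n$ is not feasible, reject.
2. Start from $B(s)=L_i$ for all $i$ and $s\in T_i$. Repeatedly delete from $B(s)$ any label that is not sustained by the current $B$ at $s$. Call the result $B^n$.
3. Add to $\preceq^n$ all pairs $(k,s)$ with $k\in B^n(s)$, and let $\preceq^{n+1}$ be the transitive closure. If nothing has changed, accept.

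**Theorem 2.** *Let $\Theta$ be finite. The algorithm stops, and it accepts if and only if $F$ is rationalizably implementable. In that case, the final order consists exactly of the inclusions that hold in every implementing mechanism. For fixed $I$ and rational data, the algorithm runs in polynomial time.*

**Proof.** Each round but the last adds a pair, so there are at most $\sum_i|L_i|^2$ rounds. Enlarging $B$ only relaxes (S2), so $B^n$ is the largest self-sustaining deception for $\preceq^n$. If the algorithm accepts, the final order is therefore feasible and closed, and Theorem 1 applies.

Conversely, let $\mathcal M$ implement $F$. The order $\preceq^0$ is valid for $\mathcal M$. By Lemma 1 and induction, every $\preceq^n$ is valid and feasible. So the algorithm accepts, and the final order holds in $\mathcal M$.

Now build the canonical mechanism from the final order. There, $S(k)$ contains a message with label $k$, and every message in $S(s)$ has a label $\preceq s$. So no other inclusion holds in that mechanism.

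For fixed $I$, the set $L$ has polynomial size. It remains to see that (S1)–(S4) form a linear system of polynomial size. This is clear for (S1)–(S3). For (S4), compute a relative interior point $p$ of $P(k,t)$ by linear programming. Then (S4) says that $\psi_t(p)\ge\max_{P(*,t)}\psi_t$. By duality, this holds if and only if there are $\alpha\ge0$ and $(\beta_\theta)_{\theta\in t}$ with $\alpha w_t+\sum_\theta\beta_\theta\le\psi_t(p)$ and
$$\beta_\theta\ge\sum_{\omega\in s}\nu(\omega,\theta)u_i^\omega(z)-\alpha\pi_t(\theta)u_i^\theta(z)\qquad\text{for all }\theta\in t,\ z\in G(*,\tau_{-i}(\theta)).$$
These inequalities are linear in $(\nu,\alpha,\beta)$. ∎

## 5 Discussion: rationalizable implementation versus Nash implementation

Under complete information, a rationalizably implementable SCC is mixed-Nash implementable (Xiong, 2022, Theorem 12). One might expect a single mechanism to achieve both. The following example shows that this can fail.

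Let $I=3$ and $Z=\{a,b,c,d\}$. An agent *likes* $E\subset Z$ if her utility is $1$ on $E$ and $0$ elsewhere. Utility vectors are listed in the order $a,b,c,d$.

| State | Agent 1 | Agent 2 | Agent 3 | $F$ |
|---|---|---|---|---|
| $\theta_0$ | $(3,0,2,0)$ | $(0,3,0,2)$ | $(3,0,2,0)$ | $\{a,b\}$ |
| $\theta_1$ | likes $\{c\}$ | likes $\{a,b,c\}$ | likes $\{a,b,c\}$ | $\{c\}$ |
| $\theta_2$ | likes $\{a,b,d\}$ | likes $\{d\}$ | likes $\{a,b,d\}$ | $\{d\}$ |
| $\theta_3$ | likes $\{a,b,c\}$ | likes $\{a,b,c\}$ | likes $\{a,b,c\}$ | $\{a,b,c\}$ |
| $\theta_4$ | likes $\{a,b,d\}$ | likes $\{a,b,d\}$ | likes $\{a,b,d\}$ | $\{a,b,d\}$ |

**Theorem 3.** *Under complete information, this SCC is rationalizably implementable, and no mechanism that rationalizably implements it has a mixed Nash equilibrium at $\theta_0$.*

The proof is in Appendix A.5. At $\theta_0$, agent 1 can secure $c$ and agent 2 can secure $d$. No lottery on $\{a,b\}$ satisfies both of them, but each is content if she expects a lottery that favors her. This is why our mechanism lets each agent expect to be nominated. The example also shows that a full characterization needs infinite mechanisms, since finite games have equilibria.

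Kunimoto, Saran and Serrano (2024) show that, for functions under incomplete information, the designer can gain from the absence of equilibria. With correspondences, this happens already under complete information.

## 6 Discussion: stochastic versus deterministic outcomes

**Definition 6.** $\mathcal M$ *exactly implements* $F$ if $g(S^\theta)=F(\theta)$ for all $\theta$, where outcomes are identified with degenerate lotteries.

This is the notion of Kunimoto and Serrano (2019). For a deterministic mechanism, that is, one with $g(M)\subset Z$, it coincides with Definition 1.

**Theorem 4.** *Fix $I\ge3$. No algorithm decides, given a finite complete-information environment with utilities in $\{0,1\}$ and an SCC $F$, whether $F$ is exactly implementable. The same holds for rationalizable implementability by a deterministic mechanism.*

The proof is in Appendix A.6. Without lotteries, the designer must choose one permitted outcome at every profile. These choices determine the order in which messages are eliminated at each state, and eight such orders suffice to encode a grid.

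For Nash implementation, lotteries simplify a problem that is decidable without them. For rationalizable implementation of correspondences, Theorems 2 and 4 show that they separate a polynomial-time problem from an undecidable one.

## 7 Conclusion

Inclusion monotonicity is necessary and sufficient for rationalizable implementation by stochastic mechanisms, under complete or incomplete information. When rationalizable outcomes must be deterministic, no checkable characterization exists.

Our characterization does not cover two agents or infinitely many outcomes. The proof of Theorem 4 uses indifferences, and we do not know whether the deterministic problem is decidable under strict preferences.

## Appendix A: Proofs

### A.1 A lemma on supports

**Lemma 4.** *Let $\preceq$ be feasible, $t\in T_i$ and $k\in L_i$. Suppose that either (i) $k\ne t$ and $\min_{D(k,t)}V_t<w_t$, or (ii) $k=t$ and $\underline v_t<\overline v_t$. Then some $p\in P(k,t)$ satisfies $\mathrm{SUPP}[p(\theta)]=G(k,\tau_{-i}(\theta))$ for all $\theta\in t$. In case (i), we may take $V_t(p)<w_t$.*

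**Proof.** The acts with these supports form a convex dense subset of $D(k,t)$. In case (i), one of them has value below $w_t$. In case (ii), we have $\min_{D(t,t)}V_t<w_t<\max_{D(t,t)}V_t$. So one of them has value below $w_t$ and another has value above it, and a mixture has value $w_t$. ∎

### A.2 Proof of Lemma 1

Write $S(\ell)=\times_iS(\ell_i)$, which is nonempty.

**Step 1: feasibility.** If $m\in S(\ell)$ and $\ell\preceq\tau(\theta)$, then $m\in S^\theta$ by validity. Hence
$$m\in S(\ell)\ \Longrightarrow\ \mathrm{SUPP}[g(m)]\subset G(\ell).\tag{4}$$
This gives (F2). Taking $\ell=\tau(\theta)$ gives $F(\theta)\subset G(\tau(\theta))$. The reverse inclusion holds by reflexivity, so (F1) holds.

Fix $t\in T_i$ and $\hat m\in S(t)$, and let $\hat m$ be a best reply to an $S$-consistent conjecture $\lambda_t$. After changing $\lambda_t$ at states of probability zero, we may assume that $\lambda_t(\theta)$ is concentrated on $S(\tau_{-i}(\theta))$ for every $\theta\in t$. Let $y_t[m_i]$ be the act that $m_i$ induces against $\lambda_t$.

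By (4), $m_i\in S(k)$ implies $y_t[m_i]\in D(k,t)$. Moreover,
$$V_t(y_t[m_i])\le V_t(y_t[\hat m])\le\overline v_t\qquad\text{for all }m_i\in M_i.$$
Since every $S(k)$ is nonempty, we get $\underline v_t\le V_t(y_t[\hat m])\le\overline v_t$. This proves (F3).

**Step 2: a comparison.** Keep $t$, $\hat m$ and $\lambda_t$. Let $\psi$ be a linear function that every element of $P(k,t)$ maximizes on $P(*,t)$. Let $m_i\in S(k)$, where $m_i=\hat m$ if $k=t$. We claim that
$$\psi(y_t[m_i'])\le\psi(y_t[m_i])\qquad\text{for all }m_i'\in M_i.\tag{5}$$

Suppose first that $\underline v_t=\overline v_t$. Then Step 1 gives $V_t(y_t[\hat m])=w_t$. So $y_t[m_i]\in P(k,t)$ and $y_t[m_i']\in P(*,t)$, which gives (5).

Suppose next that $\underline v_t<\overline v_t$. Then Lemma 4 applies. Take its act $p$, and put
$$p'=p+\varepsilon\,(y_t[m_i']-y_t[m_i]).$$
The support of $y_t[m_i](\theta)$ lies in that of $p(\theta)$, so $p'\in D(*,t)$ for small $\varepsilon>0$. If $k\ne t$, then $V_t(p)<w_t$, so $V_t(p')\le w_t$ for small $\varepsilon$. If $k=t$, then $V_t(p')\le V_t(p)=w_t$, because $m_i=\hat m$ is a best reply. Thus $p'\in P(*,t)$, so $\psi(p')\le\psi(p)$. This is (5).

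**Step 3: self-sustaining deceptions.** Let $B$ be self-sustaining, and put $\hat S(s)=\bigcup_{k\in B(s)}S(k)$. It suffices to show that $\hat S$ has the best-reply property.

Take $s\in T_i$, $k\in B(s)$ and $m_i\in S(k)$, with weights $\mu,\nu$ as in Definition 4. For each $\ell_{-i}$, choose a profile $m[\ell_{-i}]\in S(\ell_{-i})$. For each $t\in T_i$, choose $\hat m$ and $\lambda_t$ as in Step 1, with $\hat m=m_i$ if $t=k$. By (S1), there is a conjecture $\lambda$ of $s$ with
$$\pi_s(\omega)\lambda(\omega)=\sum_{\ell_{-i}}\mu(\omega,\ell_{-i})\,\delta_{m[\ell_{-i}]}+\sum_\theta\nu(\omega,\theta)\,\lambda_{\tau_i(\theta)}(\theta),$$
where $\delta$ denotes a point mass. It is $\hat S$-consistent by (S2) and validity.

Against $\lambda$, a message $m_i'$ has value
$$\sum_{\ell_{-i}}\varphi_{\ell_{-i}}\big(g(m_i',m[\ell_{-i}])\big)+\sum_{t\in T_i}\psi_t(y_t[m_i']).$$
The series converge absolutely, since the weights sum to one and $s\times Z$ is finite. The message $m_i$ maximizes each term of the first sum, by (4) and (S3). It maximizes each term of the second sum, by (S4) and (5). So $m_i$ is a best reply. ∎

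### A.3 Proof of Lemma 2

A nonnegative linear function that vanishes at a relative interior point of a polytope vanishes on the whole polytope. Hence $\mathrm{SUPP}[y(\theta)]$ contains $\mathrm{SUPP}[y'(\theta)]$ for every $y'\in P(k,t)$. If Lemma 4 applies, we can therefore take $k'=k$.

Otherwise $\underline v_t=w_t=\overline v_t$, and there is a label $k'$ with $\min_{D(k',t)}V_t=w_t$. If $k\ne t$, then $k$ is such a label, and we take $k'=k$. Every act in $P(k',t)$ has value $w_t$, so it maximizes $V_t$ on $P(*,t)$.

Let $B(t)=\{t,k'\}$, and let $B(s)=\{s\}$ for all other types. At each type $s$, take $\mu=0$, $\nu(\omega,\omega)=\pi_s(\omega)$, and $\nu(\omega,\theta)=0$ for $\theta\ne\omega$. Then $\psi_s=V_s$, and all other functions in (S3) and (S4) vanish. These weights sustain $s$ at $s$, and $k'$ at $t$. So $B$ is self-sustaining, and closedness gives $k'\preceq t$.

By (1), $D(k',t)\subset D(t,t)$, so $V_t\le\overline v_t=w_t$ on $D(k',t)$. Thus $V_t$ equals $w_t$ on all of $D(k',t)$. Whether $k=k'$ or $k=t$, we conclude that $k'\preceq k$ and $D(k',t)\subset P(k,t)$. Finally, $D(k',t)$ contains an act whose support at $\theta$ is $G(k',\tau_{-i}(\theta))$. ∎

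### A.4 Proof of Lemma 3

For $m_i'\in M_i$ and $t\in T_i$, let $y_t[m_i']$ be the act whose value at $\theta\in t$ is the outcome of $m_i'$ when $i$ is nominated at $\theta$. It lies in the relative interior of $P(\Lambda_i(m_i'),t)$. Against $\lambda$, the value of $m_i'$ is
$$\sum_{t\in T_i}\psi_t(y_t[m_i'])+\sum_{m_{-i}\in N_i}\chi_{m_{-i}}\big(g(m_i',m_{-i})\big).\tag{6}$$
Each term of the first sum is at most the maximum of $\psi_t$ on $P(*,t)$. By (1) and (2), each term of the second is at most the maximum of $\chi_{m_{-i}}$ on $G(*,\Lambda_{-i}(m_{-i}))$. Let $W$ be the sum of all these maxima, and let $C$ bound $|u_i^\omega(z)|$ for $\omega\in s$ and $z\in Z$.

Given $\varepsilon>0$, select finitely many terms of (6) that carry all but $\varepsilon$ of the mass of $\rho$. By density, some listed plan attains the sum of their maxima up to $\varepsilon$. Choose $n$ such that $\sigma_i^n$ is this plan and $n$ exceeds every integer in the selected profiles.

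When $i$ announces $n$, no other agent can be nominated. So each selected $m_{-i}\in N_i$ triggers Case (3), with $i$ as the winner. The value of $n$ is therefore at least $W-(1+2C)\varepsilon$.

It follows that the best reply $m_i$ has value $W$, so it attains the maximum in every term. For the second sum, this is the last assertion of the lemma. For the first, $\psi_t$ attains its maximum over $P(*,t)$ at a relative interior point of $P(k,t)$. It then does so at every point of $P(k,t)$, which is (S4). ∎

### A.5 Proof of Theorem 3

**Implementability.** Let $X=\{\theta_0,\theta_1,\theta_3\}$ and $X'=\{\theta_0,\theta_2,\theta_4\}$. Define an inclusion order through the sets $R(\theta)=\{\ell:\ell\preceq(\theta,\theta,\theta)\}$:
$$R(\theta_0)=\{\theta_0\}^3,\quad R(\theta_1)=\{\theta_1\}\times X\times X,\quad R(\theta_2)=X'\times\{\theta_2\}\times X',$$
$$R(\theta_3)=X^3,\quad R(\theta_4)=(X')^3.$$
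This order is transitive. The set $G(\ell)$ is $\{a,b\}$ on $R(\theta_0)$, $\{c\}$ on $R(\theta_1)$, and $\{d\}$ on $R(\theta_2)$. It is $\{a,b,c\}$ on the rest of $X^3$, $\{a,b,d\}$ on the rest of $(X')^3$, and $Z$ elsewhere. So (F1) and (F2) hold.

At $\theta_0$, every agent has $\underline v\le2<3=\overline v$. At the other states, $F$ selects only top outcomes, so $\underline v=\overline v=1$. Thus (F3) holds.

Next we show that clause (b) of Section 3.2 implies clause (a), except when $k=\omega=\theta_0$.

- If $\theta\ne\theta_0$, then $P_i(k,\theta)=D_i(k,\theta)$ for all $k$, so (b) is an instance of (a).
- If $\theta=\theta_0$ and $k\ne\theta_0$, Lemma 4 gives a lottery with support $G(k,\theta_0,\theta_0)$, with $k$ in position $i$, whose value at $\theta_0$ is below $w$. Under (b) it is a local, hence global, maximizer of $U_i^\omega$ on $Y$. This gives (a).
- If $\theta=k=\theta_0$ and $\omega\ne\theta_0$, agent $i$ is indifferent between $a$ and $b$ at $\omega$. Take the lottery in $P_i(\theta_0,\theta_0)$ and shift a little weight toward the one of $a,b$ that is worse at $\theta_0$. The preceding argument then applies.

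Apart from that exception, a label $k$ sustained at $\omega$ must therefore have some $G(k,\ell_{-i})$ consisting of $i$'s top outcomes at $\omega$. At $\theta_0$ there is no such set. At any other $\omega$, the list of values of $G$ shows that this forces $k\preceq\omega$. So the order is closed, and Theorem 1 applies.

**No equilibrium.** Take any implementing mechanism, and write $S^\theta=\times_iS_i^\theta$. The outcomes on $S^{\theta_0}$ and on $S^{\theta_1}$ are top for everyone at $\theta_3$. So both sets lie in $S^{\theta_3}$.

The set $S_1^{\theta_1}\times S_2^{\theta_3}\times S_3^{\theta_3}$ then has the best-reply property at $\theta_1$. Indeed, agents 2 and 3 always get top outcomes on it, and agent 1 keeps her conjectures. Hence any message in $S_1^{\theta_1}$ yields $c$ against all of $S_{-1}^{\theta_3}$, which contains $S_{-1}^{\theta_0}$. Symmetrically, agent 2 has a message that yields $d$ against all of $S_{-2}^{\theta_0}$.

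A Nash equilibrium at $\theta_0$ would be supported on $S^{\theta_0}$. It would give each of agents 1 and 2 at least $2$. But their utilities sum to $3$ on $\triangle(\{a,b\})$, a contradiction. ∎

### A.6 Proof of Theorem 4

A *tiling problem* consists of a finite set $K$ and relations $H_1,H_2\subset K\times K$. Let $e_1=(1,0)$ and $e_2=(0,1)$. A *tiling* is a map $\kappa:\mathbb Z^2\to K$ with $(\kappa(x),\kappa(x+e_r))\in H_r$ for all $x$ and $r=1,2$. No algorithm decides whether a tiling exists (Berger, 1966). By compactness, one exists if and only if a quadrant can be tiled.

From a tiling problem we compute a finite list of environments. We show that if a tiling exists, one of them is implemented by a deterministic mechanism. We also show that if one of them is exactly implementable, a tiling exists. This proves both assertions. Below, $\{i,j\}=\{1,2\}$.

**Outcomes.** Let $\Pi=(\mathbb Z/2\mathbb Z)^2$ and $O=\Pi\times\{+,-\}$. A *mark* is either the symbol $\bot$ or a pair in $\Pi\times K$, consisting of a parity and a tile. An outcome specifies a mark for each of agents 1 and 2. It is *proper* if neither mark is $\bot$. A proper outcome also specifies, for each $o\in O$, exactly one of $1<_o2$ and $2<_o1$. Let $z_\bot$ be the outcome with two marks $\bot$.

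For a proper outcome and $q\in\Pi$, write $i\to_qj$ if $i<_{(q,+)}j$ and $j<_{(q,-)}i$. Suppose $i$ has mark $(p,\kappa)$ and $j$ has mark $(p',\kappa')$.

- The outcome is a *right step* from $i$ to $j$ if $p'=p+e_1$, $(\kappa,\kappa')\in H_1$, $i\to_pj$ and $i\to_{p+e_2}j$.
- It is an *up step* from $i$ to $j$ if $p'=p+e_2$, $(\kappa,\kappa')\in H_2$, $j\to_pi$ and $i\to_{p+e_1}j$.
- It is *admissible* if, for both choices of $(i,j)$, the conditions $p'=p+e_1$ and $i\to_{p+e_2}j$ imply that it is a right step from $i$ to $j$.

Outcomes that are not proper are also admissible.

**Environments.** There is one environment for each set $Z$ of admissible outcomes that contains $z_\bot$ and a proper outcome. Its states are as follows. Agents who are not mentioned have constant utility.

1. One state at which everyone is indifferent. Here $F=Z$.
2. A state for each $i$ and each mark that $i$ has in some outcome in $Z$. Agent $i$ likes the outcomes in which she has this mark, and $F$ is the set of these outcomes.
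3. A state for each $(i,j)$ and each direction, right or up. Agent $j$ likes the steps from $i$ to $j$ in that direction, together with the outcomes in which only $i$ has mark $\bot$. Here $F$ is the set of outcomes in which $j$'s mark is not $\bot$.
4. A state for each $o\in O$. Each $i\in\{1,2\}$ likes the outcomes in which her mark is $\bot$, together with the proper outcomes with $j<_oi$. Here $F=\{z_\bot\}$.

**From a tiling to a mechanism.** For $q\in\Pi$, the unit squares whose southwest corner has parity $q$ partition $\mathbb Z^2$ into sets of four points. List these squares in a sequence. Define two well-orders of $\mathbb Z^2$, both of which rank different squares according to the list. Within a square, $<_{(q,+)}$ ranks the corners in the order NW, SW, SE, NE, and $<_{(q,-)}$ ranks them in reverse. Thus $x\to_qx'$ holds exactly when $x$ and $x'$ lie in the same square and $x$ precedes $x'$ in the order NW, SW, SE, NE.

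Agent 1 sends $\bot$ or a point with even coordinate sum. Agent 2 sends $\bot$ or a point with odd coordinate sum. The others have one message each. The mark of a point $x$ is $(x\bmod2,\kappa(x))$. The outcome records the two marks and, for two points, how the eight orders rank them. Let $Z$ be the range of this mechanism.

Let $x$ have parity $p$. It is the SW corner of its $p$-square, the NW corner of its $(p+e_2)$-square, and the SE corner of its $(p+e_1)$-square. So $(x,x+e_1)$ gives a right step and $(x,x+e_2)$ gives an up step. If $x'$ has parity $p+e_1$ and $x\to_{p+e_2}x'$, then $x'$ is the NE corner of the same square, so $x'=x+e_1$. Hence every outcome in $Z$ is admissible.

We check the four kinds of states.

1. All profiles are rationalizable, so the outcomes are $Z$.
2. Exactly the messages of $i$ with the given mark are rationalizable.
3. Every point of $j$ is a best reply to $\bot$. The message $\bot$ gives $j$ zero, while against any conjecture some point gives her a positive value. So exactly her points are rationalizable.
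4. The message $\bot$ guarantees utility one. A point is therefore a best reply only to conjectures concentrated on $<_o$-earlier points. Since $<_o$ is a well-order, no point is rationalizable.

In each case the rationalizable outcomes are exactly those in $F$.

**From a mechanism to a tiling.** Suppose a mechanism exactly implements $F$ in one of the environments. At state 1 all profiles are rationalizable, so $g(M)=Z$ and the mechanism is deterministic.

Suppose a message of $i$ gives her a certain mark against some profile. It is then rationalizable at the corresponding state of kind 2, where all messages of the others are rationalizable. So it gives her that mark against every profile. Thus each message of agents 1 and 2 has a mark. Call the message *proper* if its mark is not $\bot$. Proper messages exist, because $Z$ contains a proper outcome. Fix the messages of agents $3,\dots,I$, and apply the notation for outcomes to pairs of proper messages of different agents.

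At a state of kind 3, we have $z_\bot\in g(M)\setminus F$. So some message of $j$ is not rationalizable. Consequently, against every profile of the others, some message of $j$ yields an outcome she likes; otherwise all her messages would be best replies. Hence every proper message has a right step, and an up step, to proper messages of the other agent.

Each relation $<_o$ on proper messages has no cycle. Otherwise the messages on the cycle, with the fixed messages of the others, would have the best-reply property at the state of kind 4 for $o$. They would induce a proper outcome there, although $F=\{z_\bot\}$. Any two proper messages of different agents are comparable under $<_o$. So $x_1<_ox_2<_ox_3<_ox_4$ implies $x_1<_ox_4$, and therefore
$$x_1\to_qx_2\to_qx_3\to_qx_4\ \Longrightarrow\ x_1\to_qx_4.\tag{7}$$

Choose a proper message $x_{0,0}$. Choose $x_{n+1,0}$ by a right step from $x_{n,0}$, and $x_{n,h+1}$ by an up step from $x_{n,h}$. We show by induction on $h$ that $(x_{n,h},x_{n+1,h})$ is a right step.

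Suppose that $(x,y)$ is a right step and that $(x,x')$ and $(y,y')$ are up steps. Let $x$ have parity $p$. Since $y$ has parity $p+e_1$, the definitions give
$$x'\to_px\to_py\to_py'.$$
By (7), $x'\to_py'$. The parities of $x'$ and $y'$ are $p+e_2$ and $p+e_2+e_1$, and $p=(p+e_2)+e_2$. Admissibility therefore makes $(x',y')$ a right step, which completes the induction.

The tiles in the marks of the messages $x_{n,h}$ tile a quadrant. ∎
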